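\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Bin}{Bin}

\title{Tverberg partitions with tolerance via random deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Sober\'on's theorem that $rt+\tilde{O}(r^2\sqrt{td}+r^3d)$ points in $\rr^d$ can always be split into $r$ parts whose convex hulls meet after any $t$ points are deleted.

The proof deletes points at random and compares the outcome with one binomial variable. It involves no half-spaces, and its only geometric input is the statement of Tverberg's classical theorem. It gives the slightly better bound $rt+\tilde{O}(r^{3/2}\sqrt{td}+r^2d)$, and it also applies to Reay partitions.
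\end{abstract}

MSC2020 Classification: 52A35, 05D40

Keywords: Tverberg's theorem, Tolerance, Probabilistic method

\section{Introduction}

Tverberg's theorem tells us how many points are needed to form $r$ disjoint sets with overlapping convex hulls. The aim of this note is to show that its robust version, in which the overlap must survive the loss of some points, follows from it by a short combinatorial argument.

Throughout, $d\ge 1$ and $r\ge 2$ are integers, and
\[
n=(r-1)(d+1).
\]
The parts of a partition are labeled and may be empty.

\begin{theorem}[Tverberg 1966 \cite{Tve66}]\label{theorem-classic}
Every finite set of more than $n$ points in $\rr^d$ can be split into $r$ parts whose convex hulls have a common point.
\end{theorem}

A partition $A_1,\ldots,A_r$ of a finite set $X\subset\rr^d$ has \textit{tolerance} $t$ if
\[
\bigcap_{j=1}^r \conv(A_j\setminus C)\neq\emptyset \qquad\mbox{for all } C\subset X \mbox{ with } |C|\le t.
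\]

\begin{problem}[Tverberg with tolerance]
Estimate the least number $N(t,d,r)$ such that every set of that many points in $\rr^d$ has a partition into $r$ parts with tolerance $t$.
\end{problem}

Each part needs more than $t$ points, so $N(t,d,r)\ge r(t+1)$. (In the excluded case $r=1$, this is trivially an equality.) Applying Theorem \ref{theorem-classic} to $t+1$ disjoint sets gives $N(t,d,r)\le (t+1)(n+1)$. Larman \cite{Lar72} started the subject with the case $t=1$, $r=2$, and Sober\'on and Strausz \cite{SS12} proved that $(t+1)n+1$ points suffice. In these upper bounds the coefficient of $t$ grows with the dimension, and the difficulty is to bring it down to $r$. Garc\'ia-Col\'in, Raggi and Rold\'an-Pensado \cite{GRR17} were the first to do so, using Ramsey theory. Sober\'on then obtained an error term which is polynomial in all the parameters.

\begin{theorem}[Sober\'on 2016 {\cite[Theorem 1.4]{Sob18}}]\label{theorem-soberon}
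We have
\[
N(t,d,r)=rt+\tilde{O}(r^2\sqrt{td}+r^3d),
\]
where $\tilde{O}$ suppresses factors polylogarithmic in $t$, $d$ and $r$.
\end{theorem}

Recently, Lopez and Sober\'on \cite{LS26} used discrepancy theory to show that, for fixed $d,r\ge 2$, the error term has order exactly $t^{1/2-1/(2d)}$. The dependence of their constants on $d$ and $r$ is not made explicit.

The proofs in \cite{Sob18} and \cite{LS26} share three steps. First, an empty intersection of convex hulls is expressed in terms of half-spaces, by Sarkaria's tensor construction in \cite{Sob18} and by a separation theorem for $r$ convex sets in \cite{LS26} (see also \cite{SS22}). Second, one bounds the number of subsets that half-spaces can cut from a finite set. Third, one finds a partition that behaves well on all those subsets at once, by Hoeffding's inequality and a union bound or by a discrepancy theorem. The shortest route we know along these lines combines the separation step of \cite{LS26} with the random partition of \cite{Sob18}, and it still has all three steps.

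We keep Sober\'on's idea of choosing the partition at random, but we replace the three steps by a direct reduction to Theorem \ref{theorem-classic}. This gives the following explicit form of Theorem \ref{theorem-soberon}.

\begin{theorem}\label{theorem-main}
Let $t$ be a positive integer. If
\[
N>r\left(\sqrt{t+1}+\sqrt{2n\ln(t+1)}\right)^2,
\]
then every set of $N$ points in $\rr^d$ has a partition into $r$ parts with tolerance $t$. In particular, with an absolute implied constant,
\[
N(t,d,r)=rt+O\left(r^{3/2}\sqrt{td\ln(t+1)}+r^2d\ln(t+1)\right).
\]
\end{theorem}

The idea is to take a random partition and keep each point with a small probability $p$. If every partition can be broken by deleting $t$ points, then this breaks ours with probability at least $(1-p)^t\approx e^{-pt}$. On the other hand, Tverberg's theorem implies that the probability is at most roughly $e^{-pN/r}$. Hence $N$ cannot be much larger than $rt$.

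Both halves of the argument have precedents. Passing to a random sample in order to get rid of $t$ exceptions is the method of Clarkson and Shor \cite{CS89}. The upper bound, Lemma \ref{lemma-wild}, is proved with McDiarmid's technique of changing a random model one element at a time \cite{McD80}. Versions of that technique for randomly colored graphs appear in \cite{FK16, KLS23}. The case $q=1/r$ of the lemma also follows from Tverberg's theorem and the $r$-ary Sauer--Shelah lemma of Karpovsky and Milman \cite{KM78} and Steele \cite{Ste78}. Our contribution is to combine these ideas to obtain tolerance. The smaller powers of $r$ are incidental, since a sharper tail bound in \cite{Sob18} would also give them.

The proof of Theorem \ref{theorem-main} takes up Section \ref{section-partial} and the first part of Section \ref{section-tolerance}, where we then recover the precise estimates of \cite{Sob18}. Section \ref{section-reay} treats Reay partitions, and Section \ref{section-remarks} contains some remarks. We do not consider the colorful results of \cite{Sob18}.

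\section{Random partial partitions}\label{section-partial}

We write $\Bin(N,q)$ for the number of successes in $N$ independent trials, each with success probability $q$.

\begin{lemma}\label{lemma-wild}
Let $x_1,\ldots,x_N$ be points in $\rr^d$ and let $0\le q\le 1/r$. Form disjoint sets $B_1,\ldots,B_r$ as follows. Independently, each point goes to $B_j$ with probability $q$ for each $j$, and is discarded with probability $1-rq$. Then
\[
\pp\left(\bigcap_{j=1}^r\conv(B_j)=\emptyset\right)\le \pp\big(\Bin(N,q)\le n\big).
\]
\end{lemma}

\begin{proof}
Besides being discarded or placed in some $B_j$, we allow a point to be \textit{wild}. Call an outcome \textit{good} if its wild points can be distributed among $B_1,\ldots,B_r$ so that the $r$ convex hulls have a common point.

For $0\le i\le N$, define experiment $i$ as follows. Each of $x_1,\ldots,x_i$ is wild with probability $q$ and is discarded otherwise, while $x_{i+1},\ldots,x_N$ are treated as in the statement. All choices are independent. Let $g_i$ be the probability of a good outcome. Then $g_0$ is the probability that the convex hulls in the statement meet. In experiment $N$, any outcome with more than $n$ wild points is good by Theorem \ref{theorem-classic}, so $g_N\ge\pp(\Bin(N,q)>n)$. It is therefore enough to show that $g_{i-1}\ge g_i$ for each $i\ge 1$.

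Experiments $i-1$ and $i$ differ only at $x_i$, so we condition on the states of all other points. If discarding $x_i$ gives a good outcome, then so does every state of $x_i$, and both conditional probabilities are $1$. Otherwise, let $m$ be the number of indices $j$ such that placing $x_i$ in $B_j$ gives a good outcome. Making $x_i$ wild gives a good outcome exactly when $m\ge 1$. The conditional probability is thus $mq$ in experiment $i-1$, and only $\min\{m,1\}\,q$ in experiment $i$.
\end{proof}

\section{Tverberg partitions with tolerance}\label{section-tolerance}

We first state the result in a form that keeps track of probabilities. A \textit{random partition} sends each point to one of the $r$ parts, uniformly and independently.

\begin{theorem}\label{theorem-random}
Let $t\ge 0$ be an integer, and let $\varepsilon$ be the probability that a random partition of $N$ given points in $\rr^d$ does not have tolerance $t$. For every $0<p<1$,
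\begin{equation}\label{equation-key}
\varepsilon\,(1-p)^t\le \pp\big(\Bin(N,p/r)\le n\big).
\end{equation}
\end{theorem}

\begin{proof}
Take a random partition $A_1,\ldots,A_r$, and then discard each point independently with probability $1-p$. The remaining sets $B_j\subset A_j$ are distributed as in Lemma \ref{lemma-wild} with $q=p/r$.

For each partition without tolerance $t$, fix a set $C$ of at most $t$ points with $\bigcap_j\conv(A_j\setminus C)=\emptyset$. Given that partition, all of $C$ is discarded with probability at least $(1-p)^t$, and in that case $\bigcap_j\conv(B_j)=\emptyset$. So this intersection is empty with probability at least $\varepsilon(1-p)^t$, and the lemma gives \eqref{equation-key}.
\end{proof}

All that is left is to choose $p$.

\begin{proof}[Proof of Theorem \ref{theorem-main}]
Suppose that some set of $N$ points has no partition with tolerance $t$, so that $\varepsilon=1$. Let $Z=\Bin(N,p/r)$. By \eqref{equation-key} and Markov's inequality,
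\[
(1-p)^t\le\pp(Z\le n)\le (t+1)^n\,\mathbb{E}\left[(t+1)^{-Z}\right]=(t+1)^n\left(1-\frac{p}{r}\cdot\frac{t}{t+1}\right)^N.
\]
We take logarithms and use $-\frac{x}{1-x}\le\ln(1-x)\le -x$ to get
\[
\frac{pt}{t+1}\cdot\frac{N}{r}\le \frac{pt}{1-p}+n\ln(t+1).
\]
Put $a=\sqrt{t+1}$ and $b=\sqrt{2n\ln(t+1)}$. Since $(t+1)/t\le 2$, it follows that
\[
\frac{N}{r}\le\frac{a^2}{1-p}+\frac{b^2}{p}.
\]
For $p=b/(a+b)$ this reads $N\le r(a+b)^2$, contrary to the hypothesis. The estimate for $N(t,d,r)$ follows by expanding the square, as $n\le 2rd$ and $N(t,d,r)\ge rt$.
\end{proof}

This completes the proof of Theorem \ref{theorem-soberon}. Sober\'on also gives versions of it with exact constants \cite[Theorems 3.1 and 6.4]{Sob18}. They correspond to another choice of $p$.

\begin{corollary}
In Theorem \ref{theorem-random}, if $\lambda=N/r-t$ is positive, then
\[
\varepsilon\le (Nr)^n\exp\left(-2\lambda^2/N\right).
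\]
In particular, a partition with tolerance $t$ exists whenever
\[
t<\frac{N}{r}-\sqrt{\frac{nN\ln(Nr)}{2}}.
\]
\end{corollary}

\begin{proof}
Let $h=4\lambda/N$, $p=1-e^{-h}$ and $q=p/r$. Since $q\le 1-q$,
\[
\pp\big(\Bin(N,q)\le n\big)\le(1-q)^N\sum_{i=0}^n\binom{N}{i}\le(1-q)^N(N+1)^n.
\]
As a function of $h$, the quantity $\ln(1-q)=\ln(1-1/r+e^{-h}/r)$ has value $0$ and derivative $-1/r$ at $h=0$. Its second derivative is $u(1-u)\le 1/4$, where $u=e^{-h}/(r-1+e^{-h})$. Hence $\ln(1-q)\le -h/r+h^2/8$, which is Hoeffding's lemma for one coin. As $N+1\le Nr$, inequality \eqref{equation-key} gives
\[
\varepsilon\le (Nr)^n\exp\left(ht-\frac{hN}{r}+\frac{Nh^2}{8}\right)=(Nr)^n\exp\left(-\frac{2\lambda^2}{N}\right).\qedhere
\]
\end{proof}

\section{Reay-type partitions}\label{section-reay}

For $2\le k\le r$, we may ask only that every $k$ of the $r$ convex hulls meet after any $t$ points are deleted. Let $R(t,d,r,k)$ be the least number of points in $\rr^d$ that guarantees such a partition. The next result implies the bound $rt+\tilde{O}(r\sqrt{dkrt}+r^2dk)$ of \cite[Theorem 5.1]{Sob18}.

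\begin{theorem}
Let $t\ge 1$ and $L=(k-1)(d+1)\ln(t+1)+\ln\binom{r}{k}$. Then
\[
R(t,d,r,k)\le r\left(\sqrt{t+1}+\sqrt{2L}\right)^2+1=rt+\tilde{O}\left(r\sqrt{kdt}+rkd\right).
\]
\end{theorem}

\begin{proof}
Suppose that a set of $N$ points has no such partition. Then there are $k$ indices such that, with probability at least $1/\binom{r}{k}$, the corresponding parts of a random partition fail to have tolerance $t$. We repeat the proof of Theorem \ref{theorem-random} for these $k$ parts, treating the points of the other parts as discarded. Lemma \ref{lemma-wild}, applied with $k$ sets and $q=p/r$, gives
\[
(1-p)^t\le\binom{r}{k}\,\pp\big(\Bin(N,p/r)\le (k-1)(d+1)\big).
\]
The computation in the proof of Theorem \ref{theorem-main} now holds with $L$ in place of $n\ln(t+1)$. It yields $N\le r(\sqrt{t+1}+\sqrt{2L})^2$.
\end{proof}

By Helly's theorem, the case $k=\min\{r,d+1\}$ is also a bound for $N(t,d,r)$.

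\section{Remarks}\label{section-remarks}

The proof of Theorem \ref{theorem-main} uses two facts about convex hulls: they grow when points are added, and any $n+1$ points can be split into $r$ parts whose hulls meet. The explicit bound therefore holds in every abstract convexity space with the second property.

For the same reason, it holds for a continuous map from a simplex with $N$ vertices to $\rr^d$ when $r$ is a prime power. Here $\conv(B)$ is replaced by the image of the face with vertex set $B$, and the second fact is the topological Tverberg theorem \cite{Vol96}. Topological bounds with the sharp order in $t$ for fixed $r,d$ are stated in \cite{Top26}. We have not compared our argument with the proofs there, and we claim no priority for this consequence.

The proof in \cite{Sob18} does not quote Tverberg's theorem, but reworks Sarkaria's proof of it. In our argument any proof of the classical theorem will do. For readers who want Theorem \ref{theorem-main} from first principles, we recall a short one. It is not new: it is a form of the distance-minimizing arguments of \cite{Sar92, BO97, Rou01}.

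\begin{proof}[Proof of Theorem \ref{theorem-classic}]
Let $X$ be the set of points, and write $\hat{x}=(x,1)\in\rr^{d+1}$. Given a partition of $X$ and weights $\alpha\in\rr^X$, put $y_j=\sum_{x\in A_j}\alpha_x\hat{x}$ and $u_j=y_j-\frac1r\sum_i y_i$. Choose the partition, and nonnegative weights with sum $1$, to minimize $\mu=\sum_j\|u_j\|^2$. If $\mu=0$, then all the vectors $ry_j$ are equal to some $(z,1)$, and $z$ lies in every $\conv(A_j)$. So assume $\mu>0$.

Since $\sum_j u_j=0$, the linear map $\alpha\mapsto(u_1,\ldots,u_r)$ has rank at most $n<|X|$. Take $\beta\neq0$ in its kernel with $\sum_x\beta_x\ge0$. Some entry of $\beta$ is negative, or else a multiple of $\beta$ would give $\mu=0$. Move $\alpha$ in the direction $\beta$ until some weight is zero, and divide by the total weight, which is at least $1$. This does not increase $\mu$, so we may assume that $\alpha_x=0$ for some $x$.

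Choose $j$ with $\langle \hat{x},u_j\rangle\le0$ and move $x$ to $A_j$, which changes none of the $u_i$. Now multiply all weights by $1-s$ and give $x$ the weight $s$. The derivative of $\mu$ at $s=0$ is $2\langle\hat{x},u_j\rangle-2\mu<0$, contradicting minimality.
\end{proof}

\end{document}
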